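\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,cite}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Paren}[1]{\left(#1\right)}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\title{Data Amplification: A Short Proof via the Fej\'er Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{titlepage}
\maketitle
\thispagestyle{empty}
Hao and Orlitsky showed that, for every discrete distribution, $n$ samples suffice to estimate Shannon entropy nearly as accurately as the empirical estimator does with $n\log n$ samples. We give a short and elementary proof of their theorem at full strength. The estimator is a reweighted harmonic sum, given in closed form. Its bias is exactly an integral of a damped Fej\'er kernel, and cutting that integral at one point yields the comparison with the empirical estimator. The Efron--Stein inequality bounds the variance.

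The proof needs no min-max polynomials, moduli of smoothness, Poisson sampling, sample splitting, or tail bounds. It also gives more: one linear-time estimator competes with the empirical estimators of all sample sizes at once, and the support-size term in the error is smaller by a factor of $\log n$. An appendix gives a short proof of the companion results for $\ell_1$-distance and general Lipschitz properties.
\end{titlepage}

\section{Introduction}

The entropy of a distribution over $k$ symbols can be estimated from about $k/\log k$ samples, whereas the empirical estimator needs about $k$~\cite{vv,jvhw,wy}. This logarithmic gain concerns the worst distribution. Hao, Orlitsky, Suresh, and Wu~\cite{hosw} asked for a gain on every distribution, and obtained a factor of $\sqrt{\log n}$ for $n$ samples. Hao and Orlitsky~\cite{ho} raised it to the optimal order, $\log n$.

Theirs is the only proof of this result that we know of. It approximates the derivative of the empirical estimator's expectation near zero, using min-max polynomials, a Poisson approximation of binomial sums, and Ditzian--Totik moduli of smoothness. A second sample then sorts the symbols into small and large ones, and each class has its own estimator, bias analysis, and variance analysis. The proof below is simpler in three respects.

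\paragraph{Nothing to approximate}
The empirical estimator underestimates every symbol's contribution in expectation, so its biases cannot cancel. We therefore need only a lower bound on them, which takes two lines, and we never approximate its expectation.

\paragraph{One formula}
All symbols are treated by the same explicit rule. There is no classification step, and hence no misclassification probability to control.

\paragraph{One sample}
The analysis applies directly to $n$ independent draws, with no passage through the Poisson model.

\medskip
We use the notation of~\cite{ho}. Let $\vec p$ be a distribution over $[k]:=\{1,\ldots,k\}$ with support size $S_{\vec p}$, let $X^n$ consist of $n$ independent draws from $\vec p$, and let $N_i$ count the occurrences of $i$ in $X^n$. An \emph{additive property} and its \emph{empirical estimator} are
\[
F(\vec p):=\sum_{i\in[k]}f_i(p_i)
\qquad\text{and}\qquad
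\hat F^E(X^n):=\sum_{i\in[k]}f_i\Paren{\frac{N_i}{n}}.
\]
Shannon entropy $H$ is the case $f_i(x)=h(x):=-x\log x$, with natural logarithms and $h(0)=0$. The \emph{mean absolute error} of an estimator $\hat F$ is
\[
L(\hat F,\vec p,n):=\EE\,|\hat F(X^n)-F(\vec p)|.
\]
We write $a\land b$ and $a\lor b$ for the minimum and the maximum. Sample sizes are rounded up to a positive integer. The letter $c$ and the symbol $\OO$ refer to absolute constants.

The main theorem of~\cite{ho}, Theorem~1 there, is the following.

\begin{Theorem}[Shannon entropy]\label{thm:main}
For every $n\ge1$ and $0<\varepsilon\le1$, there is a linear-time estimator $\hat H$, depending only on $n$ and $\varepsilon$, such that for every $\vec p$,
\[
L(\hat H,\vec p,n)\le L\Paren{\hat H^E,\vec p,\varepsilon n\log n}
+c\cdot\Paren{\varepsilon\land\Paren{\frac{S_{\vec p}}{n}+\frac1{n^{0.49}}}}.
\]
\end{Theorem}

Here time is measured in arithmetic operations. We also reprove Theorems~2 and~3 of~\cite{ho}.

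\begin{Theorem}[Lipschitz properties]\label{thm:lip}
Let $F$ be an additive property whose functions $f_i$ are $1$-Lipschitz. For every $n\ge1$ and $0<\varepsilon\le1$, there is an estimator $\hat F$ such that for every $\vec p$,
\[
L(\hat F,\vec p,n)\le L\Paren{\hat F^E,\vec p,\varepsilon^2 n\log n}
+c\cdot\Paren{\varepsilon\land\Paren{\sqrt{\frac{S_{\vec p}}{n}}+\frac1{n^{0.49}}}}.
\]
\end{Theorem}

Other Lipschitz constants follow by scaling, and $f_i(x)=|x-q_i|$ gives the $\ell_1$-distance to $\vec q$. We do not analyze the running time in Theorem~\ref{thm:lip}. The results of~\cite{ho} on support size and coverage rest on a separate argument, which we do not revisit.

Several of our ingredients have earlier sources. Without its correction weights, our entropy estimator is the harmonic-sum estimator of Zhang and Sch\"urmann~\cite{zhang,sch}. Lyu and Huang~\cite{lh} recently added a Chebyshev correction to Zhang's series in a streaming setting. Reading the bias of a linear estimator in the Bernstein basis, and bounding its variance by its increments, goes back to Paninski~\cite{pan}. Exponentially damped Chebyshev-type polynomials appear in~\cite{vv,wy19}. Vinayak, Kong, Valiant, and Kakade~\cite{vkvk} showed, up to polynomial factors, that Chebyshev polynomials of degree $d$ have degree-$n$ Bernstein coefficients of size at most $e^{d^2/n}$. Our lower bound on the empirical bias is a weak form of one used by Han, Jiao, and Weissman~\cite{hjw}, who established the $\log n$ gain in the worst case over distributions of bounded entropy.

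The closest recent work is that of Chen, Gao, and Wang~\cite{cgw} on von Neumann entropy. They also estimate a single high-degree polynomial without bias, and do not split the sample. Their bias bound is proportional to the dimension, so it does not give Theorem~\ref{thm:main}. What we add is a choice of weights for which the bias has an exact formula that can be compared, symbol by symbol, with the empirical bias.

\section{Outline and technique overview}

We derive Theorem~\ref{thm:main} from a statement in which the estimator has no parameter.

\begin{Theorem}\label{thm:strong}
For $n\ge2$, the estimator $\hat H^*$ of Section~\ref{sec:est} satisfies, for every $\vec p$ and every integer $m\ge1$,
\[
L(\hat H^*,\vec p,n)\le L(\hat H^E,\vec p,m)+c\cdot\Paren{\frac{m\land S_{\vec p}}{n\log n}+\frac1{n^{0.49}}}.
\]
\end{Theorem}

The starting point is the identity $\log(1/x)=\int_x^1dt/t$. If $K$ is a polynomial of degree less than $n$ with $K(0)=1$, then $x\int_x^1(1-K(t))\,dt/t$ is a polynomial of degree at most $n$, and so has an unbiased estimator. It differs from $h(x)$ by $x\int_x^1K(t)\,dt/t$. We thus want a kernel $K$ that decays beyond $t\approx1/(n\log n)$, and whose Bernstein coefficients are at most a small power of $n$.

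Section~\ref{sec:tools} recalls two standard facts. Section~\ref{sec:kernel} writes down the kernel. Section~\ref{sec:est} defines the estimator and deduces Theorems~\ref{thm:strong} and~\ref{thm:main} from a bias bound and a deviation bound, which are proved in Sections~\ref{sec:bias} and~\ref{sec:dev}. Appendix~\ref{app:lip} proves Theorem~\ref{thm:lip} and is not needed for entropy.

\section{A variance inequality and a binomial identity}\label{sec:tools}

We use the Efron--Stein inequality in the following form.

\begin{Lemma}[{\cite[Theorem 3.1]{blm}}]\label{lem:es}
Let $Z,Z_1,\ldots,Z_n$ be square-integrable functions of independent random variables $X_1,\ldots,X_n$, where $Z_\ell$ does not depend on $X_\ell$. Then $\Var(Z)\le\sum_{\ell=1}^n\EE[(Z-Z_\ell)^2]$.
\end{Lemma}

Let $b_{r,j}(t):=\binom rj t^j(1-t)^{r-j}$ be the Bernstein basis polynomials, taken to be zero unless $0\le j\le r$. The derivatives $b_{r,l}'=r(b_{r-1,l-1}-b_{r-1,l})$ telescope when summed over $l\ge j$. Hence for $1\le j\le r$ and $0<t\le1$,
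\begin{equation}\label{eq:beta}
\frac{d}{dt}\Pr(\Bin(r,t)\ge j)=r\,b_{r-1,j-1}(t)=\frac jt\,b_{r,j}(t).
\end{equation}

\section{Expanding the Fej\'er kernel in Bernstein polynomials}\label{sec:kernel}

Fix $n\ge2$. Making no attempt to optimize constants, set
\[
d:=\left\lceil\frac{\sqrt{n\log n}}{100}\right\rceil
\qquad\text{and}\qquad
W:=e^{8d^2/n}.
\]
Then $1\le d\le n$, $d^2\ge10^{-4}\,n\log n$, and $W=\OO(n^{0.002})$. Define the weights and the kernel by
\[
w_j:=\frac{\binom d{j+1}+(-1)^j\binom{2d}{2j+2}}{2d^2\binom{n-1}{j}}\quad(0\le j<n),
\qquad
K(t):=\sum_{j=0}^{n-1}w_j\,b_{n-1,j}(t).
\]
Note that $w_0=1$, and that $w_j=0$ for $j\ge d$.

\begin{Lemma}\label{lem:kernel}
For all $0<t\le1$ and $0\le j<n$,
\[
0\le K(t)\le1\land\frac1{d^2t}
\qquad\text{and}\qquad
|w_j|\le W.
\]
\end{Lemma}

\begin{proof}
Write $t=\sin^2\theta$. Expanding $1=(\cos^2\theta+\sin^2\theta)^d$ and $\cos(2d\theta)=\operatorname{Re}\,(\cos\theta+\sqrt{-1}\sin\theta)^{2d}$ by the binomial theorem, we get
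\[
2\sin^2(d\theta)=1-\cos(2d\theta)=\sum_{l=1}^{d}\Paren{\binom dl-(-1)^l\binom{2d}{2l}}t^l(1-t)^{d-l}.
\]
Multiply by $(1-t)^{n-d}/(2d^2t)$ and put $l=j+1$. The right-hand side becomes $K(t)$, so $K$ is a damped Fej\'er kernel:
\[
K(t)=(1-t)^{n-d}\Paren{\frac{\sin(d\theta)}{d\sin\theta}}^2.
\]
The first claim follows from $|\sin(d\theta)|\le1\land d|\sin\theta|$.

For the second, we may assume $1\le j<d$. We have
\[
\binom d{j+1}\le\binom{2d}{2j+2}\le\frac{(2d)^{2j+2}}{(2j+2)!}\le d^2\,\frac{(4d^2)^j}{j!\,j^j}
\qquad\text{and}\qquad
\binom{n-1}{j}\ge\Paren{\frac{n-1}{j}}^j\ge\Paren{\frac n{2j}}^j,
\]
where we used $(2j+2)!\ge4\,(2j)!\ge4\,j!\,j^j$. Therefore $|w_j|\le(8d^2/n)^j/j!\le W$.
\end{proof}

\section{A closed-form entropy estimator}\label{sec:est}

The estimator is
\[
\hat H^*(X^n):=\sum_{i:\,N_i>0}\frac{N_i}{n}\,g(N_i),
\qquad\text{where}\qquad
g(s):=\sum_{j=s}^{n-1}\frac{1-w_j}{j}\quad(1\le s\le n).
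\]
Each binomial coefficient in $w_j$ is obtained from its predecessor in $\OO(1)$ operations, and one backward pass tabulates $g$, starting from $g(n)=0$. So $\hat H^*$ is computable in linear time.

Section~\ref{sec:bias} proves that for every integer $m\ge1$,
\begin{equation}\label{eq:bias}
|\EE[\hat H^*]-H(\vec p)|\le L(\hat H^E,\vec p,m)+\frac{m\land S_{\vec p}}{d^2},
\end{equation}
and Section~\ref{sec:dev} proves that
\begin{equation}\label{eq:dev}
\EE\,|\hat H^*-\EE[\hat H^*]|\le\frac{2W(2+\log n)}{\sqrt n}=\OO\Paren{\frac1{n^{0.49}}}.
\end{equation}
Adding the two bounds gives Theorem~\ref{thm:strong}.

\subsection*{Proof of Theorem~\ref{thm:main}}

Let $m$ be the rounded value of $\varepsilon n\log n$. If $m\le n$, let $\hat H$ be the empirical estimator on the first $m$ samples, whose error is exactly $L(\hat H^E,\vec p,m)$.

Otherwise $n\ge2$, and we take $\hat H:=\hat H^*$. In this case $m\le2\varepsilon n\log n$ and $\varepsilon>1/\log n\ge n^{-0.49}$. Hence
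\[
\frac{m\land S_{\vec p}}{n\log n}+\frac1{n^{0.49}}\le3\Paren{\varepsilon\land\Paren{\frac{S_{\vec p}}n+\frac1{n^{0.49}}}},
\]
and Theorem~\ref{thm:strong} gives the claim. \qed

\section{Bounding the bias of $\hat H^*$}\label{sec:bias}

In this section, sums over $i$ run over the support of $\vec p$. We first compute the bias exactly.

\begin{Lemma}\label{lem:exact}
For every $\vec p$,
\[
H(\vec p)-\EE[\hat H^*]=\sum_ip_i\int_{p_i}^1\frac{K(t)}t\,dt.
\]
\end{Lemma}

\begin{proof}
We can write $\hat H^*=\frac1n\sum_{\ell=1}^ng(N_{X_\ell})$, so $\EE[\hat H^*]=\sum_ip_i\,\EE[g(N_i)\mid X_1=i]$ by symmetry. Given $X_1=i$, we have $N_i-1\sim\Bin(n-1,p_i)$. Integrating~\eqref{eq:beta} from $p_i$ to $1$,
\[
\EE[g(N_i)\mid X_1=i]
=\sum_{j=1}^{n-1}\frac{1-w_j}{j}\,\Pr(\Bin(n-1,p_i)<j)
=\int_{p_i}^1\sum_{j=1}^{n-1}(1-w_j)\,b_{n-1,j}(t)\,\frac{dt}t.
\]
Since $w_0=1$, the inner sum equals $1-K(t)$. Finally, $\int_{p_i}^1dt/t=\log(1/p_i)$.
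\end{proof}

Next we bound the empirical error from below. Let $u_i:=p_i\lor(1/m)$.

\begin{Lemma}\label{lem:emp}
For every $\vec p$ and every integer $m\ge1$,
\[
L(\hat H^E,\vec p,m)\ge\sum_ip_i\log\frac{u_i}{p_i}.
\]
\end{Lemma}

\begin{proof}
Let $M_i\sim\Bin(m,p_i)$. The expectation $\EE[h(M_i/m)]$ is at most $p_i\log(1/p_i)$ by concavity. It is also at most $p_i\log m$, since $h(j/m)\le(j/m)\log m$ for $j=0,\ldots,m$. Hence $\EE[\hat H^E(X^m)]\le\sum_ip_i\log(1/u_i)$, and the lemma follows from $L(\hat H^E,\vec p,m)\ge H(\vec p)-\EE[\hat H^E(X^m)]$.
\end{proof}

Now cut the integral of Lemma~\ref{lem:exact} at $u_i$. By Lemma~\ref{lem:kernel},
\[
0\le p_i\int_{p_i}^1\frac{K(t)}t\,dt
\le p_i\int_{p_i}^{u_i}\frac{dt}t+\frac{p_i}{d^2}\int_{u_i}^\infty\frac{dt}{t^2}
=p_i\log\frac{u_i}{p_i}+\frac{(mp_i)\land1}{d^2}.
\]
Sum over $i$. The first terms total at most $L(\hat H^E,\vec p,m)$ by Lemma~\ref{lem:emp}, and the second terms total at most $(m\land S_{\vec p})/d^2$. This proves~\eqref{eq:bias}.

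\section{Bounding the mean absolute deviation of $\hat H^*$}\label{sec:dev}

Write $\hat H^*=\frac1n\sum_i\varphi(N_i)$, where $\varphi(0):=0$ and $\varphi(s):=s\,g(s)$. The increments of $\varphi$ are
\[
\varphi(1)-\varphi(0)=g(1)
\qquad\text{and}\qquad
\varphi(s+1)-\varphi(s)=g(s+1)-(1-w_s)\quad(1\le s<n).
\]
Lemma~\ref{lem:kernel} gives $|1-w_j|\le2W$, and hence $|g(s)|\le2W(1+\log n)$. So every increment is at most $D:=2W(2+\log n)$ in absolute value.

Let $Z_\ell$ be the value of $\frac1n\sum_i\varphi(N_i)$ when $X_\ell$ is left out of the counts. This lowers one count by one, so $|\hat H^*-Z_\ell|\le D/n$. Lemma~\ref{lem:es} yields $\Var(\hat H^*)\le D^2/n$, and~\eqref{eq:dev} follows by the Cauchy--Schwarz inequality. The proofs of Theorems~\ref{thm:strong} and~\ref{thm:main} are now complete.

\appendix
\section{A competitive estimator for Lipschitz properties}\label{app:lip}

For a general property the empirical biases may cancel, so here we do approximate the empirical estimator's expectation, through its derivative as in~\cite{ho}. One convolution suffices. We keep $n\ge2$, $d$, and $W$ from Section~\ref{sec:kernel}, and fix an integer $m\ge1$. After subtracting known constants, we may assume $f_i(0)=0$.

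\subsection{Estimator construction}

Let $B_i(t):=\sum_jf_i(j/m)\,b_{m,j}(t)$, so that $\EE[\hat F^E(X^m)]=\sum_iB_i(p_i)$. With $Y\sim\Bin(m-1,t)$ and $\delta_j:=m\big(f_i(\frac{j+1}m)-f_i(\frac jm)\big)\in[-1,1]$, differentiation gives, for $0<t<1$,
\[
B_i'(t)=\EE[\delta_Y]
\qquad\text{and}\qquad
|B_i''(t)|=\frac{|\EE[\delta_Y(Y-\EE Y)]|}{t(1-t)}\le\sqrt{\frac m{t(1-t)}}.
\]
Thus the even, $\pi$-periodic function $\gamma_i(\theta):=B_i'(\sin^2\theta)$ satisfies $|\gamma_i|\le1$ and $|\gamma_i'|\le2\sqrt m$.

Let $\nu:=\lceil d/2\rceil$, and let $J\in[-\pi/2,\pi/2]$ have density proportional to Jackson's kernel $(\sin(\nu u)/\sin u)^4$. This kernel is at most $(\nu\land\frac{\pi}{2|u|})^4$, and it is at least $(2\nu/\pi)^4$ when $|u|\le\frac\pi{2\nu}$. Hence $\EE|J|=\OO(\nu^2/\nu^3)=\OO(1/d)$.

The kernel is a linear combination of the functions $\cos(2ju)$ with $0\le j\le2\nu-2<d$, and therefore so is its convolution with $\gamma_i$. As $\cos(2j\theta)$ is a polynomial of degree $j$ in $\sin^2\theta$,
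\[
\EE[\gamma_i(\theta+J)]=R_i(\sin^2\theta)
\]
for a polynomial $R_i$ of degree less than $d$, with $|R_i|\le1$ on $[0,1]$. Write $R_i=\sum_{j=0}^{n-1}\rho_i(j)\,b_{n-1,j}$ and define
\[
\hat F^*(X^n):=\frac1n\sum_{i\in[k]}\ \sum_{0\le j<N_i}\rho_i(j).
\]

\subsection{Bounding the bias}

By~\eqref{eq:beta}, $\Pr(N_i>j)=n\int_0^{p_i}b_{n-1,j}(t)\,dt$, so $\EE[\hat F^*]=\sum_i\int_0^{p_i}R_i(t)\,dt$. Write $p_i=\sin^2\theta$ with $0\le\theta\le\pi/2$. Since $B_i(0)=0$,
\[
\Delta_i:=\int_0^{p_i}R_i(t)\,dt-B_i(p_i)=\EE\int_0^\theta\big(\gamma_i(u+J)-\gamma_i(u)\big)\sin(2u)\,du.
\]
The bound on $\gamma_i'$ gives $|\Delta_i|\le2\sqrt m\,p_i\,\EE|J|$. Also, $\gamma_i(u+J)-\gamma_i(u)$ is the derivative in $u$ of $\int_u^{u+J}\gamma_i$, and this integral is at most $|J|$ in absolute value. Integration by parts therefore gives $|\Delta_i|\le4\theta\,\EE|J|\le2\pi\sqrt{p_i}\,\EE|J|$. Summing each bound over $i$, and using $\sum_i\sqrt{p_i}\le\sqrt{S_{\vec p}}$,
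\begin{equation}\label{eq:lipbias}
\big|\EE[\hat F^*]-\EE[\hat F^E(X^m)]\big|=\OO\Paren{\frac{\sqrt{m\land S_{\vec p}}}{d}}.
\end{equation}

\subsection{Bounding the mean absolute deviation}

As in~\cite{cgw}, we use a Hoeffding decomposition to express a second moment through Taylor coefficients. We bound these by Bernstein's classical ellipse inequality~\cite[Chapter~4]{dl}: if a polynomial $R$ of degree at most $d$ satisfies $|R|\le1$ on $[0,1]$, and $y\ge0$, then $|R(t)|\le e^{dy}$ for all complex $t$ with $|t|+|1-t|\le\cosh y$.

\begin{Lemma}\label{lem:moment}
Let $R=\sum_{j=0}^r\rho(j)\,b_{r,j}$, with $r\ge1$, be a real polynomial of degree at most $d$ with $|R|\le1$ on $[0,1]$. For $p\in[0,1]$ and $Y\sim\Bin(r,p)$,
\[
\EE[\rho(Y)^2]\le\exp(e^2d^2/r).
\]
\end{Lemma}

\begin{proof}
By continuity, assume $0<p<1$. Let $\sigma:=\sqrt{p(1-p)}$ and write $R(p+\sigma z)=\sum_va_vz^v$. For complex $t=p+\sigma z$, the inequality of arithmetic and geometric means gives
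\[
|t|+|1-t|\le\frac{|t|^2+p^2}{2p}+\frac{|1-t|^2+(1-p)^2}{2(1-p)}=1+\frac{|z|^2}2\le\cosh|z|.
\]
So $|R(p+\sigma z)|\le e^{d|z|}$. Thus $|a_0|\le1$, and Cauchy's estimate on $|z|=v/d$ gives $|a_v|\le(ed/v)^v$ for $v\ge1$.

Write $Y=\xi_1+\cdots+\xi_r$ with independent Bernoulli($p$) variables. The products $\chi_A:=\prod_{\ell\in A}\frac{\xi_\ell-p}\sigma$, for $A\subseteq[r]$, are an orthonormal basis of the functions on $\{0,1\}^r$. By symmetry, $\rho(Y)=\sum_A\alpha_{|A|}\chi_A$ for some $\alpha_0,\ldots,\alpha_r$. Taking expectations of this identity when the $\xi_\ell$ instead have mean $p+\sigma z\in[0,1]$ shows that $a_v=\binom rv\alpha_v$. By Parseval's identity and $\binom rv\ge(r/v)^v$,
\[
\EE[\rho(Y)^2]=\sum_{v=0}^r\frac{a_v^2}{\binom rv}\le1+\sum_{v\ge1}\Paren{\frac{e^2d^2}{rv}}^v\le\exp(e^2d^2/r).\qedhere
\]
\end{proof}

If $X_\ell=i$, leaving $X_\ell$ out of the counts changes $\hat F^*$ by $\rho_i(N_i-1)/n$, and conditionally $N_i-1\sim\Bin(n-1,p_i)$. Lemmas~\ref{lem:es} and~\ref{lem:moment} then give
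\begin{equation}\label{eq:lipvar}
\Var(\hat F^*)\le\frac1n\exp\Paren{\frac{e^2d^2}{n-1}}\le\frac{W^2}n.
\end{equation}

\subsection{Proving Theorem~\ref{thm:lip}}

Since $|\EE[\hat F^E(X^m)]-F(\vec p)|\le L(\hat F^E,\vec p,m)$, the bounds~\eqref{eq:lipbias} and~\eqref{eq:lipvar} imply
\[
L(\hat F^*,\vec p,n)\le L(\hat F^E,\vec p,m)+\OO\Paren{\sqrt{\frac{m\land S_{\vec p}}{n\log n}}+\frac1{n^{0.49}}}.
\]
Let $m$ be the rounded value of $\varepsilon^2n\log n$. If $m\le n$, use the empirical estimator on the first $m$ samples. Otherwise $n\ge2$, and we take $\hat F:=\hat F^*$. Then $m\le2\varepsilon^2n\log n$ and $\varepsilon\ge\varepsilon^2>1/\log n\ge n^{-0.49}$, so the last term above is both $\OO(\varepsilon)$ and $\OO(\sqrt{S_{\vec p}/n}+n^{-0.49})$. \qed

\end{document}
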